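\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Dmin}{\Delta_{\text{min}}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Eigenvalue-invariant transformation of Ising problem with a guaranteed min-gap in quantum annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy landscape transformation of Ising problems (ELTIP) of Fujii \textit{et al.} was found numerically to remove the anti-crossing of 5-spin problems [arXiv:2301.10427].
We give a transformation whose effect can be proved for any number of spins.
It maps an $n$-spin Ising problem to a two-body Ising problem on $2n+3$ spins whose $2^n$ lowest eigenvalues are exactly the original ones.
The annealing uses the uniform transverse field and the linear schedule.
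Choose any point up to which the original annealing has an inverse-polynomial gap.
Up to a polynomial factor, the new minimum gap is at least the amplitude of the solution in the original instantaneous ground state at that point.
As a result, every Ising problem with a unique solution and an inverse-polynomial final gap acquires a minimum gap of at least $2^{-n/2}/\poly(n)$.
For bounded-degree problems, including maximum-weighted independent set with bounded weights, the bound is $2^{-(1/2-\Omega(1))n}$.
For a family of frustrated rings, the original problem and all of its ELTIPs have a minimum gap $n^{-\Omega(n)}$, while the transformed problem has an inverse-polynomial one.
\end{abstract}

\maketitle

\section{Introduction}

Quantum annealing (QA) \cite{Kadowaki98,Farhi00,Albash18} searches for the ground state of an Ising problem by slowly turning off a transverse field.
The time it needs is controlled by the minimum spectral gap (min-gap).
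Local minima of the problem can produce anti-crossings late in the evolution \cite{Amin09}, and the resulting min-gap can be so small that adiabatic QA is slower than exhaustive search \cite{Altshuler10}.

One remedy is to add a catalyst to the annealing Hamiltonian \cite{Seki12,Albash20,Feinstein26}.
Another is to keep the driver and rewrite the problem.
Dickson has used ancilla spins to remove perturbative crossings from any Ising problem with an inverse-polynomial final gap \cite{Dickson11}.
That result does not bound the min-gap, since crossings of other types may remain.
Fujii \textit{et al.} have introduced the energy landscape transformation of Ising problems (ELTIP), which permutes the states and keeps every eigenvalue \cite{Fujii22}.
Their simulations of 5-spin maximum-weighted independent set (MIS) problems show that it removes the anti-crossing and shortens the estimated annealing time by a factor of $10^2$ to $10^4$ \cite{Fujii23}.
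They left larger systems and other landscapes open.

General guarantees are known in other settings.
If the driver is the $n$-body projector onto the uniform superposition, the min-gap is about $2^{-n/2}$ \cite{Roland02,Znidaric06}.
Braida \textit{et al.} have proved this for a broad class of cost functions \cite{Braida25}.
In the gate model, the short-path algorithms of Hastings \cite{Hastings18} and Dalzell \textit{et al.} \cite{Dalzell23} improve on Grover search by jumping between a classical solution and the ground state of a gapped Hamiltonian; see also Ref.~\cite{Chakrabarti24}.
Perturbative gadgets can simulate other Hamiltonians with a transverse-field Ising model \cite{Bravyi17}, and ancilla clocks can turn a gapped path into a linear one \cite{Leng25,Zheng26}.
With polynomial coupling strengths, these simulations have inverse-polynomial errors, so they do not preserve an exponentially small gap.

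We propose a transformation that gives a worst-case guarantee with the ordinary driver, the linear schedule, and two-body interactions.
Each spin is replaced by a pair of spins, and three further spins form a switch that freezes all the pairs at a preset point of the annealing.
Every later anti-crossing of the original problem is then replaced by one transition to the solution.
The idea of such a jump comes from Refs.~\cite{Hastings18,Dalzell23}, and the pair encoding is a standard gadget of the kind used in Ref.~\cite{Bravyi17}.
Our contribution is to realize the jump as a single adiabatic passage of an Ising model, and to bound its gap even though that gap can be far below the gadget error.

Theorem~\ref{th:main} bounds the new min-gap by the amplitude of the solution at the preset point.
Theorem~\ref{th:all} deduces a min-gap of at least $2^{-n/2}/\poly(n)$ for all problems with an inverse-polynomial final gap, and an exponentially larger one for problems of bounded degree.
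To our knowledge, no worst-case bound of this size was known for the uniform transverse field with a two-body problem Hamiltonian.
Theorem~\ref{th:ring} shows that the ELTIP admits no such guarantee.
It gives problems on which every ELTIP leaves a min-gap $n^{-\Omega(n)}$ and the new transformation makes it inverse-polynomial.

\section{Annealing time and spectral gap}

We fix the notation, recall the ELTIP, and prove two estimates used below.

\subsection{Ising problem and min-gap}

The annealing Hamiltonian is
\begin{equation}
H(s)=(1-s)H_B+sH_P,\qquad H_B=-\sum_i\sigma_i^x,\qquad
H_P=\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z+\sum_ih_i\sigma_i^z ,
\label{eq:QA}
\end{equation}
with $0\le s\le1$.
The sign of $H_B$ does not affect the spectrum.
We write $E(x)$ for the energy of $x\in\{\pm1\}^n$, and $x^i$ for $x$ with spin $i$ flipped.
The solution $x^*$ is assumed to be unique.
The two lowest energies are $E_0$ and $E_1$, and $\delta=E_1-E_0$ is the final gap.

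For a real symmetric matrix $A$, let $\lambda_0(A)\le\lambda_1(A)\le\cdots$ be its eigenvalues and let $\gap A=\lambda_1(A)-\lambda_0(A)$.
The min-gap is $\Dmin=\min_s\gap H(s)$.
With $\gamma=(1-s)/s$ we have
\begin{equation}
H(s)=\frac{H[\gamma]}{1+\gamma},\qquad H[\gamma]=H_P-\gamma\sum_i\sigma_i^x .
\end{equation}
For $\gamma>0$, the normalized ground state $\psi_\gamma$ of $H[\gamma]$ is unique and positive.
The number $\psi_\gamma(x^*)^2$ is the weight $a_{0,0}(s)$ of the solution studied in Refs.~\cite{Choi20,Fujii23}.

Reference~\cite{Fujii23} measures the annealing time by $T_{\text{approx}}=\Dmin^{-2}$.
Cunningham has justified this measure up to a logarithm \cite[Theorem 2]{Cunningham26}.
For a linear interpolation with $\|dH/ds\|\le C$, $C\ge1$, and gap at least $g\le 2$, a time $O(C^2g^{-2}\log(8C/g))$ gives any fixed fidelity below one.

\subsection{ELTIP}

Let $U_k$ be the product of the CNOT gates from spin $k$ to all other spins.
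The ELTIP replaces $H_P$ by $H_k=U_kH_PU_k^\dagger$, which is again a two-body Ising problem.
Repeating it gives nothing new apart from relabelings \cite{Fujii22,Fujii23}.
In the original variables it changes one term of the driver:
\begin{equation}
U_k^\dagger\Big(H_k-\gamma\sum_i\sigma_i^x\Big)U_k
=H_P-\gamma\Big(\sum_{i\ne k}\sigma_i^x+\prod_i\sigma_i^x\Big).
\label{eq:eltip}
\end{equation}

\subsection{Two spectral estimates}

The first estimate is a form of the projection lemma \cite{Kempe06}.

\begin{lemma}\label{lem:proj}
Let $A_0\ge0$ have kernel $\mathcal K$, and let its nonzero eigenvalues be at least $\Lambda$.
Let $\|V\|\le R\le\Lambda/4$, and let $V_{\mathcal K}$ be the compression of $V$ to $\mathcal K$.
Then, for $j<\dim\mathcal K$,
\[
\lambda_j(V_{\mathcal K})-2R^2/\Lambda\le\lambda_j(A_0+V)\le\lambda_j(V_{\mathcal K}).
\]
\end{lemma}

\begin{proof}
The upper bound is the min-max principle.
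For $y\in\mathcal K$ and $z\perp\mathcal K$, we have $2|\langle y,Vz\rangle|\le(2R^2/\Lambda)\|y\|^2+(\Lambda/2)\|z\|^2$.
Hence $A_0+V\ge(V_{\mathcal K}-2R^2/\Lambda)\oplus(\Lambda/2-R)$.
Since $\Lambda/2-R\ge R\ge\lambda_j(V_{\mathcal K})$, the lower bound follows.
\end{proof}

The second estimate has no additive error, so it applies to exponentially small gaps.

\begin{lemma}\label{lem:delete}
Let $A^v$ be obtained from $A$ by deleting the row and column of one basis state $v$.
Let $-w$ be the deleted column without its diagonal entry.
Suppose that $\gap A^v\ge g>0$, and let $\chi$ be the normalized ground state of $A^v$.
Then
\[
\gap A\ge\min\Big\{\frac g2,\ \frac{2|\langle w,\chi\rangle|}{\sqrt{1+2\|w\|^2/g^2}}\Big\}.
\]
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j(A)$ and $\mu_j=\lambda_j(A^v)$.
Let $w_j$ be the components of $w$ in an eigenbasis of $A^v$.
We may assume that $w_0\ne0$ and $\lambda_1-\lambda_0<g/2$.
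Interlacing gives $\lambda_0\le\mu_0\le\lambda_1$.
Therefore $\mu_j-\lambda_0\ge g$ and $\mu_j-\lambda_1\ge g/2$ for $j\ge1$.

An eigenvector $(z,y)$ of $A$ with eigenvalue $\lambda$ satisfies $(A^v-\lambda)y=zw$.
If $\lambda=\mu_0$, pairing with $\chi$ gives $z=0$.
Then $y\propto\chi$, and the row of $v$ gives $w_0=0$, a contradiction.
Thus the eigenvectors for $\lambda_0$ and $\lambda_1$ are proportional to $(1,(A^v-\lambda)^{-1}w)$.
Their orthogonality reads
\[
\frac{w_0^2}{(\mu_0-\lambda_0)(\lambda_1-\mu_0)}
=1+\sum_{j\ge1}\frac{w_j^2}{(\mu_j-\lambda_0)(\mu_j-\lambda_1)}
\le1+\frac{2\|w\|^2}{g^2}.
\]
Finally, $(\lambda_1-\lambda_0)^2\ge4(\mu_0-\lambda_0)(\lambda_1-\mu_0)$.
\end{proof}

\section{Eigenvalue-invariant transformation with a freezing switch}

\subsection{Construction}

The transformation has two parameters, a field $\gamma_0>0$ and an integer $M$.
We write it with $2n+3$ binary variables $p_i,q_i,c,c',u\in\{0,1\}$:
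\begin{align}
\widehat H_P&=F+\big[D+(K-D)c\big]\sum_{i=1}^n(1-p_i-q_i)+B(1-c)+L\,\Pi ,
\label{eq:Hhat}\\
F&=\sum_{i<j}J_{ij}(p_i-q_i)(p_j-q_j)+\sum_ih_i(p_i-q_i),\nonumber\\
\Pi&=\sum_ip_iq_i+(c-c')^2+cu .\nonumber
\end{align}
The constants are
\begin{equation}
D=M^{18},\quad K=M^{27},\quad L=M^{65},\quad
\Gamma_0=\Big\lceil\sqrt{\gamma_0(D+M^3)}\Big\rceil,\quad B=\Gamma_0+M^3 .
\label{eq:const}
\end{equation}
Equation (\ref{eq:Hhat}) is quadratic, so it is an Ising problem up to a constant.
It is written down directly from $J_{ij}$ and $h_i$, with no information about the solution.

We call a configuration allowed if $\Pi=0$.
In an allowed configuration, each pair $(p_i,q_i)$ is $(1,0)$, $(0,1)$, or $(0,0)$.
We denote these states by $+$, $-$, and $\circ$, and call the last one empty.
The switch $(c,c',u)$ is either on, $(1,1,0)$, or off, $(0,0,u)$ with $u$ arbitrary.

The mechanism is as follows.
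In a transverse field $\Gamma$, a pair passes from $+$ to $-$ through $\circ$.
While the switch is off, the empty state costs $D$, and the pairs imitate the original problem in the field $\Gamma^2/D$.
While it is on, the cost is $K\gg D$, and the pairs are frozen.
The off position costs $B$ but gains the energy $\Gamma$ from the free spin $u$.
The switch therefore turns on at $\Gamma\approx B$, where $\Gamma^2/D\approx\gamma_0$.

\begin{theorem}\label{th:main}
There is an absolute constant $M_0$ such that the following holds for $M\ge M_0$.
Suppose that
\begin{equation}
n,\ \|H_P\|,\ \gamma_0,\ 1/\gamma_0\le M,\qquad
\gap H[\gamma]\ge1/M\ \text{ for $\gamma=0$ and all $\gamma\ge\gamma_0$}.
\label{eq:assume}
\end{equation}
\begin{enumerate}
\item[(a)] The $2^n$ lowest eigenvalues of $\widehat H_P$ are the eigenvalues of $H_P$, with the same multiplicities.
The state corresponding to $x$ has $p_i-q_i=x_i$.
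\item[(b)] For any $1\le\ell\le L$, the annealing (\ref{eq:QA}) of $\widehat H_P/\ell$ satisfies
\begin{equation}
\Dmin\ge M^{-126}\,\psi_{\gamma_0}(x^*).
\label{eq:main}
\end{equation}
Its gap is at least $M^{-67}$ outside a single interval of $s$, on which $\ell(1-s)/s$ varies by $1/(2M)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the original gap for $0<\gamma<\gamma_0$.
For $\ell=L$, all Ising coefficients are at most one in magnitude, so the bound does not come from an enlarged energy scale.

In the proof, $M$ is large, the constants in $O(\cdot)$ are absolute, and $\epsilon=M^{-4}$.
Equations (\ref{eq:const}) and (\ref{eq:assume}) give $M^{8.5}\le\Gamma_0<B+1\le M^{10}$.
The function $F$ is the multilinear polynomial $E$ evaluated in $[-1,1]^n$, so $\|F\|\le M$.
It follows that $\|\widehat H_P-L\Pi\|\le2M^{28}$.

Part (a) is now immediate.
The allowed configurations with the switch on and no empty pair have the energies $E(x)\le M$.
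Every other configuration has energy at least $\min\{B-M,\,K-M,\,L-2M^{28}\}>M$.

For part (b), put $\cH=\widehat H_P-\Gamma\sum\sigma^x$, where the sum runs over all $2n+3$ spins and $\Gamma=\ell(1-s)/s$.
The gap of the annealing Hamiltonian is
\begin{equation}
\frac{\gap\cH}{\ell+\Gamma}\ge\frac{\gap\cH}{L+\Gamma}.
\label{eq:convert}
\end{equation}
The next two subsections bound $\gap\cH$ for all $\Gamma\ge0$.

\subsection{Gap away from the anti-crossing}

\textit{Strong field.}
The operator $L\Pi-\Gamma\sum\sigma^x$ is a sum of independent blocks, namely the $n$ pairs and the switch.
The gap of a block divided by $\Gamma$ is a continuous function of $L/\Gamma\in[0,\infty)$.
It is positive by the Perron--Frobenius theorem.
By Lemma~\ref{lem:proj}, as $L/\Gamma\to\infty$ it tends to $\sqrt2$ for a pair and to $1$ for the switch.
It is therefore bounded below by an absolute constant $\kappa>0$.
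Weyl's inequality gives
\begin{equation}
\gap\cH\ge\kappa\Gamma-4M^{28}\ge\kappa\Gamma/2\qquad(\Gamma\ge M^{29}).
\label{eq:strong}
\end{equation}

\textit{Reduction to allowed configurations.}
From now on, let $\Gamma\le M^{29}$.
Apply Lemma~\ref{lem:proj} with $A_0=L\Pi$, $\Lambda=L$, and $R=7M^{30}$.
The on and off positions differ in at least two spins.
Hence the two lowest eigenvalues of $\cH$ are within $O(\epsilon)$ of those of $H_{\text{off}}\oplus H_{\text{on}}$, where
\begin{equation}
H_{\text{off}}=G_D+B-\Gamma\sigma_u^x,\qquad H_{\text{on}}=G_K,\qquad G_z=F+zN_\circ-\Gamma Y .
\label{eq:sectors}
\end{equation}
Here $G_z$ acts on $\{+,-,\circ\}^n$, $N_\circ$ counts the empty pairs, and
$Y=\sum_i\big(|{\circ}\rangle\langle+|+|{\circ}\rangle\langle-|+\text{h.c.}\big)_i$.

Let $v$ be the ground state of $\widehat H_P$, that is, $x^*$ with the switch on.
The same reduction relates $\cH^v$ to $H_{\text{off}}\oplus H_{\text{on}}^v$.

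\textit{Switch on.}
For $\Gamma\le B+1$, apply Lemma~\ref{lem:proj} with $A_0=KN_\circ$ and $R=2M^{11}$.
The compression of $F-\Gamma Y$ to $N_\circ=0$ is $H_P$.
Therefore
\begin{equation}
\lambda_j(H_{\text{on}})=E_j+O(\epsilon)\quad(j=0,1),\qquad
\lambda_0(H_{\text{on}}^v)=E_1+O(\epsilon).
\label{eq:on}
\end{equation}

\textit{Switch off.}
Define $\omega\ge0$ by $\omega(D+2\omega)=\Gamma^2$.
Without $F$, one pair in $G_D$ has the eigenvalues $-2\omega$, $0$, and $D+2\omega$.
Let $|e\rangle$ and $|o\rangle$ denote $(|+\rangle\pm|-\rangle)/\sqrt2$.
The two lower eigenvectors are $\cos\theta|e\rangle+\sin\theta|{\circ}\rangle$ and $|o\rangle$, where $\tan^2\theta=2\omega/(D+2\omega)$.
If $\omega\ge2M$, Weyl's inequality gives $\gap G_D\ge2\omega-2M\ge1$.

Suppose that $\omega\le2M$.
Let $W_\theta$ be the isometry from $n$ spins to $n$ pairs that maps $|e\rangle$ and $|o\rangle$ on each site to these two eigenvectors.
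Then $W_0$ is the plain embedding, and $\|W_\theta-W_0\|\le n\theta\le2M^{-7.5}$.
Since $W_0^\dagger FW_0=H_P$, we have, in operator norm,
\begin{equation}
W_\theta^\dagger G_DW_\theta=H[\omega]-n\omega+O(\epsilon).
\label{eq:compress}
\end{equation}
Apply Lemma~\ref{lem:proj} with $A_0$ equal to $D+2\omega$ times the number of pairs in the highest eigenvector, and with $R=5M^2$.
This gives
\begin{equation}
\lambda_j(G_D)=\lambda_j(H[\omega])-n\omega+O(\epsilon)\qquad(j=0,1).
\label{eq:sim}
\end{equation}

If $\Gamma\ge\Gamma_0$, then $\omega(D+2\omega)\ge\gamma_0(D+2\gamma_0)$, so $\omega\ge\gamma_0$.
For both ranges of $\omega$, we conclude from Eq.~(\ref{eq:assume}) that
\begin{equation}
\gap H_{\text{off}}=\min\{2\Gamma,\gap G_D\}\ge1/M-O(\epsilon)\qquad(\Gamma\ge\Gamma_0).
\label{eq:offgap}
\end{equation}

\textit{Position of the anti-crossing.}
In the window $\Gamma_0\le\Gamma\le B+1$, Eq.~(\ref{eq:const}) gives
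\begin{equation}
\gamma_0\le\omega\le\Gamma^2/D\le\gamma_0+O(M^{-5.5}),
\qquad\text{so that}\qquad n(\omega-\gamma_0)=O(\epsilon).
\label{eq:pin}
\end{equation}
Put $e_0=\lambda_0(H[\gamma_0])-n\gamma_0$ and $\Gamma^*=B+e_0-E_0$.
We have $0\le E_0-e_0\le2n\gamma_0\le2M^2$.
Hence the interval
\[
I=\{\Gamma:|\Gamma-\Gamma^*|\le1/(4M)\}
\]
lies inside the window.
By Eqs.~(\ref{eq:sim}) and (\ref{eq:pin}), throughout the window,
\begin{equation}
\lambda_0(H_{\text{off}})=e_0+B-\Gamma+O(\epsilon)=E_0+\Gamma^*-\Gamma+O(\epsilon).
\label{eq:offlevel}
\end{equation}

There are three cases outside $I$.
\begin{enumerate}
\item[(i)] For $\Gamma\ge B+1$, the inequality $G_K\ge G_D$ gives $\lambda_0(H_{\text{on}})-\lambda_0(H_{\text{off}})\ge\Gamma-B\ge1$.
\item[(ii)] Between $I$ and $B+1$, this difference is at least $1/(4M)-O(\epsilon)$, by Eqs.~(\ref{eq:on}) and (\ref{eq:offlevel}).
\item[(iii)] Below $I$, we have $\lambda_0(H_{\text{off}})\ge E_0+1/(4M)-O(\epsilon)$.
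Indeed, $\lambda_0(H_{\text{off}})$ is nonincreasing in $\Gamma$, because $H_{\text{off}}$ is a fixed diagonal matrix minus $\Gamma$ times a matrix with nonnegative entries.
\end{enumerate}
We use Eq.~(\ref{eq:offgap}) in cases (i) and (ii), and Eq.~(\ref{eq:on}) with $\delta\ge1/M$ in case (iii).
In each case $\gap\cH\ge1/(5M)$.
Together with Eqs.~(\ref{eq:convert}) and (\ref{eq:strong}), this proves the bound $M^{-67}$ outside $I$.

\subsection{Gap at the anti-crossing}

Let $\Gamma\in I$, and write $\psi=\psi_{\gamma_0}$.
Equations (\ref{eq:on}), (\ref{eq:offgap}), and (\ref{eq:offlevel}) give
\begin{equation}
\mu:=\lambda_0(\cH^v)=e_0+B-\Gamma+O(\epsilon),\qquad\gap\cH^v\ge1/(2M).
\label{eq:mu}
\end{equation}
The off-diagonal entries of $\cH^v$ are nonpositive, so its normalized ground state $\chi$ can be taken nonnegative.
To apply Lemma~\ref{lem:delete}, we bound $\chi$ from below at a neighbor of $v$.
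We repeatedly use the following consequence of the eigenvalue equation.
For a configuration $z\ne v$ and any set $\mathcal N$ of its neighbors other than $v$,
\begin{equation}
(\cH_{zz}-\mu)\,\chi(z)\ge\Gamma\sum_{z'\in\mathcal N}\chi(z').
\label{eq:drop}
\end{equation}

\textit{An inequality for the original problem.}
For $y\in\{+,-,\circ\}^n$, put $\xi(y)=\chi(y;0,0,0)+\chi(y;0,0,1)$, where the last three arguments are $(c,c',u)$.
Let $\nu=\mu-B+\Gamma=e_0+O(\epsilon)$.
Summing Eq.~(\ref{eq:drop}) over $u$ shows that every entry of $(G_D-\nu)\xi$ is nonnegative.

Take $x\in\{\pm1\}^n$, and let $y_i$ be $x$ with pair $i$ emptied.
Since $F(y_i)-\nu\le M^3$, the entries at $y_i$ and at $x$ give
\[
(D+M^3)\,\xi(y_i)\ge\Gamma\big[\xi(x)+\xi(x^i)\big],\qquad
(E(x)-\nu)\,\xi(x)\ge\Gamma\sum_i\xi(y_i).
\]
Substitute the first inequality into the second, and use $\Gamma^2\ge\gamma_0(D+M^3)$.
With $\zeta$ denoting the restriction of $\xi$ to $\{\pm1\}^n$, we obtain
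\begin{equation}
S\zeta\ge0\ \text{ entrywise},\qquad S=H[\gamma_0]-n\gamma_0-\nu .
\label{eq:super}
\end{equation}
The operator $S$ has ground state $\psi$, with $\lambda_0(S)=O(\epsilon)$ and $\gap S\ge1/M$.

For $t\ge0$, the matrix $e^{-tS}$ has nonnegative entries.
By Eq.~(\ref{eq:super}), each entry of $e^{-tS}\zeta$ is therefore nonincreasing in $t$.
Hence
\begin{equation}
\zeta(x^*)\ge(e^{-tS}\zeta)(x^*)
\ge e^{-t\lambda_0(S)}\Big[\langle\psi,\zeta\rangle\,\psi(x^*)-e^{-t/M}\|\zeta\|\Big].
\label{eq:semigroup}
\end{equation}
The gadget error enters here only through the factor $e^{-t\lambda_0(S)}$.

\textit{The terms in Eq.~(\ref{eq:semigroup}).}
Clearly $\|\zeta\|\le\sqrt2$.
Let $\phi_\theta$ be the state with the pairs in $W_\theta\psi$, with $c=c'=0$, and with $u$ in the uniform superposition.
By Eqs.~(\ref{eq:compress}), (\ref{eq:pin}), and (\ref{eq:mu}), its energy is $\mu+O(\epsilon)$.
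The gap in Eq.~(\ref{eq:mu}) then gives $|\langle\phi_\theta,\chi\rangle|\ge1-O(M\epsilon)$.
The vector $\phi_0$ is nonnegative and lies within $2M^{-7.5}$ of $\phi_\theta$.
Thus $\langle\psi,\zeta\rangle=\sqrt2\,\langle\phi_0,\chi\rangle\ge1$.

The eigenvalue equation for $\psi$ gives $\psi(x)\ge\gamma_0\psi(x^i)/(2M+n\gamma_0)\ge\psi(x^i)/(3M^2)$.
Some entry of $\psi$ is at least $2^{-n/2}$, so $\psi(x^*)\ge(5M^2)^{-n}\ge4e^{-M^2}$.
Taking $t=M^3$ in Eq.~(\ref{eq:semigroup}), we find
\begin{equation}
\zeta(x^*)\ge e^{-O(1/M)}\big(1-\sqrt2/4\big)\psi(x^*)\ge\psi(x^*)/2 .
\end{equation}

\textit{Passage through the switch.}
At $(x^*;0,0,0)$, we have $\cH_{zz}-\mu=E_0+B-\mu\le2\Gamma$.
Equation (\ref{eq:drop}) gives $\chi(x^*;0,0,0)\ge\chi(x^*;0,0,1)/2$, and so $\chi(x^*;0,0,0)\ge\psi(x^*)/6$.
At $(x^*;0,1,0)$, we have $\cH_{zz}-\mu\le2L$.
Hence $\chi(x^*;0,1,0)\ge\Gamma\psi(x^*)/(12L)$.

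The last configuration is a neighbor of $v=(x^*;1,1,0)$.
In the notation of Lemma~\ref{lem:delete},
\[
\langle w,\chi\rangle\ge\frac{\Gamma^2\psi(x^*)}{12L}\ge\frac{\psi(x^*)}{12M^{48}},\qquad
\|w\|=\Gamma\sqrt{2n+3}\le M^{11}.
\]
The lemma with $g=1/(2M)$ gives $\gap\cH\ge M^{-60}\psi(x^*)/18$.
Equation (\ref{eq:convert}) now gives Eq.~(\ref{eq:main}), and the proof of Theorem~\ref{th:main} is complete. \hfill$\square$

\section{Min-gaps of transformed problems}

\subsection{Arbitrary Ising problems and MIS}

We normalize the problem so that $\max_i\big(|h_i|+\sum_j|J_{ij}|\big)=1$.
Let $\alpha>0$ be any number with $E_0\le-\alpha n$.
Necessarily $\alpha\le1$.

The value $\alpha=1/n^2$ is always permitted.
Indeed, some coefficient has magnitude at least $1/n$, and the mean energy of the configurations satisfying that term is at most $-1/n$.

\begin{theorem}\label{th:all}
Choose $\gamma_0=32/\alpha$ and an integer $M\ge\max\{M_0,\,n,\,32/\alpha,\,1/\delta\}$.
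Then the transformed problem satisfies
\begin{equation}
\Dmin\ge M^{-126}\,2^{-n/2}\,e^{\alpha^2n/256}.
\label{eq:all}
\end{equation}
In particular, every Ising problem with a unique solution can be transformed so that $\Dmin\ge2^{-n/2}/\poly(n,1/\delta)$.
\end{theorem}

\begin{proof}
We use the method of Kirkwood and Thomas \cite{Kirkwood83}, in the fixed-point form of Datta and Kennedy \cite{Datta02}.
Let $\beta=1/\gamma\le1/8$.
For $Q\subseteq\{1,\dots,n\}$, put $x_Q=\prod_{i\in Q}x_i$, and let a subscript $Q$ on a function denote its coefficient of $x_Q$.
We look for a ground state proportional to $e^f$, where $f=\sum_{Q\ne\emptyset}f_Qx_Q$.

Put $a_i(x)=f(x^i)-f(x)=-2\sum_{Q\ni i}f_Qx_Q$.
The vector $e^f$ is an eigenvector of $H[\gamma]$ exactly when $E-\gamma\sum_ie^{a_i}$ is constant, that is, when
\begin{equation}
f_Q=-\frac{\beta E_Q}{2|Q|}+r_Q,\qquad
r_Q=\frac1{2|Q|}\sum_i\big(e^{a_i}-1-a_i\big)_Q\qquad(Q\ne\emptyset).
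\label{eq:fixed}
\end{equation}

Use the norm $\|f\|_*=\max_j\sum_{Q\ni j}|Q||f_Q|$.
The first term of Eq.~(\ref{eq:fixed}) has norm $\beta/2$.
A monomial of $a_i^k$ can contain $x_j$ only if one of its $k$ factors does.
Therefore
\[
\sum_{Q\ni j}\sum_i\big|(a_i^k)_Q\big|
\le2^kk\sum_{Q\ni j}|f_Q|\sum_{i\in Q}\|f\|_*^{k-1}\le2^kk\,\|f\|_*^k .
\]
Summing over $k\ge2$ with weights $1/(2\,k!)$ gives, for $\|f\|_*\le\beta$,
\[
\|r\|_*\le\beta(e^{2\beta}-1)\le3\beta^2\le\beta/2 .
\]
Thus the right side of Eq.~(\ref{eq:fixed}) maps the ball $\|f\|_*\le\beta$ continuously into itself.
Brouwer's theorem gives a solution in this ball.
The eigenvector $e^f$ is positive, so it is the ground state.

The operator $e^{-f}\big(H[\gamma]-\lambda_0(H[\gamma])\big)e^f$ annihilates constants and maps $x_Q$ to $2\gamma\sum_{i\in Q}e^{a_i}x_Q$.
The absolute values of the coefficients of $e^{a_i}-1$ sum to at most $e^{2\beta}-1$.
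Apply Gershgorin's theorem to the columns of this operator modulo constants.
Each of the remaining eigenvalues lies within $2\gamma|Q|(e^{2\beta}-1)$ of $2\gamma|Q|$ for some $Q\ne\emptyset$.
Hence $\gap H[\gamma]\ge2\gamma(2-e^{1/4})\ge\gamma$ for all $\gamma\ge8$.
Since $\|H_P\|\le n$, the assumptions (\ref{eq:assume}) hold.

It remains to bound the amplitude.
Write $E=E^{(1)}+E^{(2)}$ for the linear and quadratic parts.
The inequality $E(-x^*)\ge E(x^*)$ implies $E^{(1)}(x^*)\le0$.
By Eq.~(\ref{eq:fixed}),
\[
f(x^*)\ge-\beta\Big[\tfrac12E^{(1)}(x^*)+\tfrac14E^{(2)}(x^*)\Big]-n\|r\|_*
\ge\frac{\alpha\beta n}4-3n\beta^2 .
\]
The function $f$ has mean zero and changes by at most $2\beta$ under a spin flip.
The exponential-moment form of the bounded-difference inequality \cite{McDiarmid89} gives $2^{-n}\sum_xe^{2f(x)}\le e^{2n\beta^2}$.
Therefore
\[
\psi_\gamma(x^*)\ge2^{-n/2}\exp\big[n(\alpha\beta/4-4\beta^2)\big].
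\]
At $\beta=\alpha/32$, the argument of the exponential is $\alpha^2n/256$.
Theorem~\ref{th:main} completes the proof.
\end{proof}

For bounded-degree problems, $\alpha$ can be taken constant.
Suppose that each spin has at most $d$ neighbors and satisfies $|h_i|+\sum_j|J_{ij}|\ge\rho$.
The absolute values of all coefficients then sum to at least $\rho n/2$.
Divide the couplings into $d+1$ matchings by Vizing's theorem, and divide the fields into $d+1$ independent sets by greedy coloring.
Choose a uniformly random configuration satisfying every term of the heaviest class.
All other terms have mean zero, so we may take $\alpha=\rho/(4d+4)$.

This covers MIS on bounded-degree graphs with bounded positive integer weights and penalties and a unique optimum.
For these problems, Eq.~(\ref{eq:all}) gives $\Dmin\ge2^{-(1/2-\Omega(1))n}$.
By the adiabatic theorem quoted in Sec.~II, one linear annealing of duration $2^{(1-\Omega(1))n}$ then finds the solution with high probability.
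If an integer problem has several optima, small random fields select one of them with probability at least $1/2$, at a polynomial cost in $1/\delta$ \cite{Mulmuley87}.

\subsection{Design of problems whose anti-crossing survives every ELTIP}

We use a variant of the frustrated ring of Roberts \textit{et al.} \cite{Roberts20}.
Let $N=n+1=3m$, and define $N$ bond variables by
\[
\tau_0=\sigma_1^z,\qquad\tau_j=\sigma_j^z\sigma_{j+1}^z\quad(1\le j<n),\qquad\tau_n=-\sigma_n^z .
\]
A bond is broken if $\tau_j=-1$.
The product of the $\tau_j$ is $-1$, so the configurations correspond to the sets of broken bonds of odd size.
Up to a constant, the problem is
\begin{equation}
H_P=\sum_{j=0}^n(2-b_j)\frac{1-\tau_j}2,\qquad
b_j=\begin{cases}
b,&j=0,\\
b\big(1-\frac1{8n^2}\big),&j\in\{m,m+1,2m,2m+1\},\\
0,&\text{otherwise},
\end{cases}
\label{eq:ring}
\end{equation}
with $b=N^{-16}$.
Let $z_j$ be the configuration in which only bond $j$ is broken.
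The solution is $z_0$, and $\delta=b/(8n^2)$.
The landscape has one deep well and two slightly shallower wells of width two.

\begin{theorem}\label{th:ring}
For all sufficiently large $m$, the problem (\ref{eq:ring}) has the following properties.
\begin{enumerate}
\item[(a)] The problem $H_P$ and all its ELTIPs $H_1,\dots,H_n$ have $\Dmin\le2^n(2n)^{3-m}=n^{-n/3}2^{O(n)}$.
\item[(b)] The transformation (\ref{eq:Hhat}) with $\gamma_0=N^{-9}$ and $M=N^{19}$ gives $\Dmin\ge n^{-O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Flipping spin $i$ flips bonds $i-1$ and $i$.
Flipping all spins flips bonds $n$ and $0$.
These are the $N$ moves that flip two adjacent bonds of a ring.
By Eq.~(\ref{eq:eltip}), each of the $n+1$ drivers consists of all these moves but one.

Fix one driver.
Its moves make the configurations an $n$-dimensional hypercube, and we measure distances in this graph.
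Let $Z=\{z_0,z_m,z_{m+1},z_{2m},z_{2m+1}\}$.
The distance from $z_0$ to $z_j$ is $j$ or $N-j$, so it is at least $m-1$ for the other members of $Z$.
At least one of the pairs $\{z_m,z_{m+1}\}$ and $\{z_{2m},z_{2m+1}\}$ is joined by a move.

Let $0<\gamma\le\gamma_1=b/(2n^2)$.
Denote the ground state by $\psi$, its energy by $\lambda$, and its largest entry by $\psi_{\max}$.
We have $\lambda\le2-b$, while $E(y)\ge2$ for $y\notin Z$.
By the eigenvalue equation, such a $\psi(y)$ is at most $n\gamma/b\le1/(2n)$ times the largest neighboring entry.
Hence the maximum is attained in $Z$, and
\begin{equation}
\psi(y)\le(2n)^{-\operatorname{dist}(y,Z)}\psi_{\max}.
\label{eq:decay}
\end{equation}

At $\gamma=\gamma_1$, the uniform superposition of the joined pair gives $\lambda\le2-b+\delta-\gamma_1=2-b-3\gamma_1/4$.
If the maximum were at $z_0$, the eigenvalue equation there and Eq.~(\ref{eq:decay}) would give $2-b-\lambda\le\gamma_1/2$, a contradiction.
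As $\gamma\to0$, the maximum is at $z_0$.
By continuity, for some $\gamma\in(0,\gamma_1)$ it is attained both at $z_0$ and at another member of $Z$.

At this $\gamma$, let $\mathcal B$ be the ball of radius $k=\lfloor(m-2)/2\rfloor$ around $z_0$, and put $P=\sum_{y\in\mathcal B}\psi(y)^2$.
Then $P(1-P)\ge\psi_{\max}^2/2$.
Both ends of an edge leaving $\mathcal B$ are at distance at least $k$ from $Z$.
The trial vector $(1_{\mathcal B}-P)\psi$ is orthogonal to $\psi$, and it bounds the gap by
\[
\frac{\gamma}{P(1-P)}\sum_{\substack{y\in\mathcal B,\ y'\notin\mathcal B\\ y,y'\text{ adjacent}}}\psi(y)\psi(y')
\le2\gamma\,n2^n(2n)^{-2k}\le2^n(2n)^{3-m}.
\]
Dividing by $1+\gamma$ proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
First set all $b_j$ to zero.
In the bond variables, $H[\gamma]$ is an open transverse-field Ising chain of $N$ sites with field $1$ and coupling $\gamma$, restricted to odd parity.
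This chain is a free-fermion system \cite{Lieb61,Pfeuty70}.
Its quasiparticle energies $\varepsilon_1\le\varepsilon_2\le\cdots$ are twice the singular values of the $N\times N$ bidiagonal matrix $C$ with diagonal entries $1$ and superdiagonal entries $\gamma$.
None of them vanishes, so the vacuum has even parity for all $\gamma$, as it does at $\gamma=0$.
The gap in the odd sector is therefore $\varepsilon_2-\varepsilon_1$.

After alternating the signs of the basis vectors, $CC^{\mathsf T}=1+\gamma^2-\gamma A$.
Here $A$ is the adjacency matrix of a path on $N$ vertices, with $\gamma$ added to the last diagonal entry.
The largest eigenvalue of $A$ is at least $2\cos\frac\pi{N+1}$.
Deleting the last vertex and interlacing shows that the second largest is at most $2\cos\frac\pi N$.
These two bounds differ by at least $4/N^3$.
Since $\varepsilon_j\le2(1+\gamma)$,
\[
\varepsilon_2-\varepsilon_1=\frac{\varepsilon_2^2-\varepsilon_1^2}{\varepsilon_2+\varepsilon_1}\ge\frac{4\gamma}{(1+\gamma)N^3}.
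\]
Restoring the $b_j$ is a perturbation of norm at most $5b$.
Thus $\gap H[\gamma]\ge N^{-12}$ for all $\gamma\ge N^{-9}$.
Also $\delta\ge N^{-19}$, so the assumptions (\ref{eq:assume}) hold.

At $\gamma_0=N^{-9}$, apply Lemma~\ref{lem:proj} to $H[\gamma_0]-2$.
Take $A_0$ to be twice the number of broken bonds minus two, with $\Lambda=4$ and $R=2N^{-8}$.
The compression to the states $z_j$ is $-\gamma_0$ times the adjacency matrix of a path, up to a term of norm $b$.
Hence the normalized vector
\[
\phi(z_j)=\sqrt{\frac2{N+1}}\,\sin\frac{\pi(j+1)}{N+1}
\]
has energy within $O(N^{-16})$ of the ground-state energy.
Both $\phi$ and $\psi_{\gamma_0}$ are nonnegative, so the gap $N^{-12}$ implies $\|\psi_{\gamma_0}-\phi\|=O(N^{-2})$.
It follows that $\psi_{\gamma_0}(z_0)\ge N^{-3/2}$ for large $N$.
Theorem~\ref{th:main} gives (b).
\end{proof}

The new transformation can also be applied after an ELTIP, and it can keep any inverse-polynomial min-gap that the ELTIP achieves.
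Suppose that $H_k$ has $\Dmin\ge1/M_1$, where $n,\|H_k\|\le M_1$.
Choose $\gamma_0=1/(8M_1^2)$ and an integer $M\ge\max\{M_0,8M_1^2\}$.
In the instantaneous ground state at $\gamma_0$, the mean of $H_k$ exceeds $E_0$ by at most $n\gamma_0\le\delta/8$.
The weight of the solution is therefore at least $7/8$, and Theorem~\ref{th:main} gives an inverse-polynomial min-gap.

\section{Summary}

We have given a transformation of Ising problems that keeps the original eigenvalues as the $2^n$ lowest levels of a two-body problem on $2n+3$ spins.
Under the uniform transverse field and the linear schedule, it replaces all anti-crossings after a chosen point $s_0$ by a single one.
If the original gap is inverse-polynomial up to $s_0$ and at the end, the new min-gap is at least $\sqrt{a_{0,0}(s_0)}$ up to a polynomial factor.
This yields $2^{-n/2}/\poly(n,1/\delta)$ for every problem with a unique solution, and $2^{-(1/2-\Omega(1))n}$ for bounded-degree MIS with bounded weights.
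On the frustrated rings of Sec.~IV, every ELTIP has $T_{\text{approx}}=n^{\Omega(n)}$, while the new transformation has polynomial $T_{\text{approx}}$.

The result has limits.
Unlike the ELTIP, the transformation adds spins and higher levels, and the switch is coupled to all the pairs.
The exponents of $M$ were not optimized and are far too large for present hardware.
The guaranteed time $1/a_{0,0}(s_0)$ matches, up to a polynomial factor, that of repeatedly stopping the original annealing at $s_0$ and measuring.
What is gained is an adiabatic path to the solution with a guaranteed gap, and we claim no advantage over the best classical algorithms.
It remains open whether the same guarantee holds with bounded connectivity and a small range of coupling strengths.

\end{document}
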